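\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{Th}{Theorem}[section]
\newtheorem{lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Exa}[Th]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\bla}{{\boldsymbol{\lambda}}}
\newcommand{\bemp}{{\boldsymbol{\emptyset}}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\T}{\mathcal{T}_{l,e}}
\newcommand{\Ue}{\mathcal{U}_q'(\widehat{\mathfrak{sl}_e})}

\begin{document}

\title{A direct description of the highest weight vertices\\ in higher level Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jacon and Lecouvey that the highest weight vertices in the crystal of a level $l$ Fock space are the totally periodic symbols. We cut an arbitrary symbol into layers, the $n$-th layer consisting of the $n$-th largest entry of each residue. The highest weight condition then splits into one condition on each layer, which says that this layer has the shape of a period. No crystal data have to be followed through the peeling procedure, and its termination is read off from a single layer.
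\end{abstract}

\section{Introduction}

Fix integers $e\geq2$, $l\geq1$ and a multicharge $\bs\in\Z^l$. The Fock space $\mathcal{F}_{\bs}$ of Jimbo, Misra, Miwa and Okado \cite{JMMO} is an integrable $\Ue$-module with a basis labelled by the $l$-partitions. Its crystal is computed by a signature rule on addable and removable nodes, and its irreducible components correspond to the highest weight vertices of this crystal.

These vertices were determined by Jacon and Lecouvey \cite[Theorem 5.9]{JL}. An $l$-partition is of highest weight exactly when its symbol is \emph{totally periodic}. This means that, by repeatedly deleting certain sets of $e$ entries called periods, one reaches the symbol of the empty $l$-partition for a multicharge $\bt$ with $t_0\leq\cdots\leq t_{l-1}<t_0+e$. The result has become a basic tool in the study of the Heisenberg crystal, of rational Cherednik algebras and of finite unitary groups \cite{G1,GN,N}.

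The original proof, which is the only one we know of, proceeds one period at a time. It shows that the deletion of a period preserves the reduced signature words \cite[Lemma 3.4, Proposition 5.1]{JL}, and that a highest weight vertex has a period \cite[Proposition 5.7]{JL}. It then shows that the process ends, by an induction on the rank followed by two more on auxiliary functions of the multicharge \cite[Lemmas 5.3 and 2.5]{JL}.\footnote{Statements of \cite{JL} are numbered as in the arXiv version.}

The purpose of this note is to prove the same theorem, for all $e$, $l$ and $\bs$, by naming all the periods in advance. The $n$-th one can only be the set formed by the $n$-th largest entry of each residue. This set is defined for every symbol, and we call it the $n$-th \emph{layer}. The signature rule, applied to the initial symbol, gives $e$ inequalities inside each layer, and these say precisely that the layer has the shape of a period. Deleting a period merely renumbers the layers, so no words need to be compared. The three termination arguments are replaced by the inspection of one layer. The signature rule is the only result that the proof takes for granted.

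Several of the ingredients have appeared before. Sorting entries by residue is the principle of James's abacus \cite{JK} and, in higher level, of Uglov's level-rank duality \cite{U}. Linking the $n$-th beads of the different runners is the device behind the descending abaci of Tingley \cite{T} and the yokes of Foda and Welsh \cite{FW}. The closest work is that of Gerber \cite{G2}, who uses yokes to show that a multipartition is cylindric if and only if its level-rank dual is a highest weight vertex. Up to conventions, our Proposition \ref{Prop_layers} is a form of his result, and we do not claim its statement as new. In \cite{G2}, however, the Jacon--Lecouvey theorem is quoted as known. We go in the opposite direction and start from the classical ballot criterion, as one does for Yamanouchi words in finite type (see \cite[\S2.3]{GL}). Finally, the descent from the largest entry in Lemma \ref{Lem_chain} is akin to the one used for the first period in \cite[Proposition 5.7]{JL}.

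\bigskip

Section 2 collects the definitions. Section 3 introduces the layers and contains the whole proof. In Section 4, we recover the resulting decomposition of the Fock space and treat the case $e=\infty$.

\section{Background on symbols and crystals}

\subsection{Multipartitions and their symbols}\label{sub_symbols}

Let $\bla=(\lambda^0,\ldots,\lambda^{l-1})$ be an $l$-partition, each $\lambda^c$ being completed by infinitely many zero parts, and let $\bs=(s_0,\ldots,s_{l-1})\in\Z^l$. We write $\bemp$ for the empty $l$-partition. The diagram of $\bla$ consists of the nodes $(a,b,c)$ with $a\geq 1$ and $1\leq b\leq\lambda^c_a$. A node is \emph{addable} (resp. \emph{removable}) if adding it to (resp. removing it from) this diagram gives the diagram of an $l$-partition. The \emph{content} of $(a,b,c)$ is $b-a+s_c$, and an \emph{$i$-node} is a node whose content is congruent to $i$ modulo $e$.

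A \emph{position} is a pair $x=(k,c)\in\Z\times\{0,\ldots,l-1\}$. We call $k$ its \emph{value}, $c$ its \emph{row} and $k \bmod e$ its \emph{residue}, and we put $x-1=(k-1,c)$. Positions are totally ordered by
\[
(k,c)\prec(k',c')\quad\Longleftrightarrow\quad k<k',\ \text{ or }\ k=k'\text{ and }c>c'.
\]
The position of the node $(a,b,c)$ is $(b-a+s_c,c)$. The \emph{symbol} of $(\bla,\bs)$ is the set of positions
\[
\B(\bla,\bs)=\{(\lambda^c_a-a+s_c+1,\,c)\mid a\geq1,\ 0\leq c\leq l-1\},
\]
whose elements are called \emph{entries}. It is drawn with row $0$ at the bottom. The symbols are exactly the sets which contain all sufficiently small positions and no sufficiently large one, and a symbol determines the pair $(\bla,\bs)$. For instance, row $c$ of $\B(\bemp,\bt)$ consists of all the integers $\leq t_c$.

Put $k=\lambda^c_a-a+s_c+1$. The node $(a,\lambda^c_a+1,c)$ has content $k$. It is addable when $a=1$ or $\lambda^c_{a-1}>\lambda^c_a$, that is, when $k+1$ is absent from row $c$. Likewise $(a,\lambda^c_a,c)$ has content $k-1$, and it is removable when $\lambda^c_a>\lambda^c_{a+1}$, that is, when $k-1$ is absent from row $c$. Hence, for $\B=\B(\bla,\bs)$ and any position $(k,c)$,
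\begin{equation}\label{dico}
\begin{aligned}
\text{there is an addable node at }(k,c)&\iff (k,c)\in\B\text{ and }(k+1,c)\notin\B,\\
\text{there is a removable node at }(k,c)&\iff (k,c)\notin\B\text{ and }(k+1,c)\in\B,
\end{aligned}
\end{equation}
and such a node is unique.

\subsection{Periods and peeling}

We call \emph{chain} a set of positions of the form
\begin{equation}\label{chain}
\{(k,c_0),(k-1,c_1),\ldots,(k-e+1,c_{e-1})\}\qquad\text{with }c_0\geq c_1\geq\cdots\geq c_{e-1}.
\end{equation}
We also set $\T=\{\bt\in\Z^l\mid t_0\leq\cdots\leq t_{l-1}\leq t_0+e-1\}$, and we say that the symbols $\B(\bemp,\bt)$ with $\bt\in\T$ are \emph{terminal}. The following notions are those of \cite[Definitions 2.2 and 5.4]{JL}.

\begin{Def}\label{Def_period}
Let $\B$ be a symbol.
\begin{enumerate}
\item A chain \eqref{chain} contained in $\B$ is the \emph{period} of $\B$ if $k$ is the largest value occurring in $\B$ and, for each $j$, $c_j$ is the lowest row of $\B$ in which $k-j$ occurs.
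\item The \emph{peeling procedure} stops if the current symbol is terminal or has no period. Otherwise it deletes the period and starts again.
\item $\B$ is \emph{totally periodic} if its peeling stops at a terminal symbol. The latter is then denoted by $\B(\bemp,\bs^\circ)$.
\end{enumerate}
\end{Def}

\subsection{The crystal of the Fock space}

The vertices of the crystal of $\mathcal{F}_\bs$ are the $l$-partitions, and its structure is given by the following rule (\cite{JMMO}, see also \cite[Theorem 2.8]{FLOTW}). For $i\in\Z/e\Z$, list the addable and removable $i$-nodes of $\bla$ by increasing position, writing $A$ for an addable node and $R$ for a removable one. This gives a word $w_i$. Deleting factors $RA$ as long as possible leaves the word $A^{\varphi_i}R^{\varepsilon_i}$, where $\varphi_i$ and $\varepsilon_i$ are the numbers of times the Kashiwara operators $\widetilde f_i$ and $\widetilde e_i$ can be applied to $\bla$. Thus $\bla$ is a \emph{highest weight vertex} when $\varepsilon_i=0$ for all $i$. In particular $\bemp$, which has no removable node, is a highest weight vertex for every multicharge.

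\section{Layers and highest weight vertices}

\subsection{The layers of a symbol}

Fix a symbol $\B=\B(\bla,\bs)$. For each $i\in\Z/e\Z$, list its entries of residue $i$ in decreasing order:
\[
x_{i,1}\succ x_{i,2}\succ x_{i,3}\succ\cdots
\]

\begin{Def}
For $n\geq1$, the \emph{$n$-th layer} of $\B$ is $L_n=\{x_{i,n}\mid i\in\Z/e\Z\}$. For $p\geq0$, we put $\B^{(p)}=\B\setminus(L_1\cup\cdots\cup L_p)$.
\end{Def}

The layers partition $\B$, and $\B^{(p)}$ is a symbol whose layers are $L_{p+1},L_{p+2},\ldots$

\begin{lemma}\label{Lem_period}
The symbol $\B$ has a period if and only if $L_1$ is a chain. The period is then $L_1$.
\end{lemma}

\begin{proof}
Consider a chain \eqref{chain} contained in $\B$. Both conditions of Definition \ref{Def_period}(1) hold if and only if, for each $j$, no entry of residue $k-j$ has value $>k-j$, and no entry of value $k-j$ lies in a row $<c_j$. Indeed, an integer congruent to $k-j$ exceeds $k$ exactly when it exceeds $k-j$. This says that each $(k-j,c_j)$ is the largest entry of its residue, that is, that the chain is $L_1$.
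\end{proof}

\subsection{Crystal properties of layers}

\begin{lemma}\label{Lem_ballot}
We have $\varepsilon_i=0$ if and only if $x_{i+1,n}-1\preceq x_{i,n}$ for all $n\geq1$.
\end{lemma}

\begin{proof}
We have $\varepsilon_i=0$ if and only if every suffix of $w_i$ contains at least as many letters $A$ as letters $R$. Indeed, this is clear for a word $A^{\varphi}R^{\varepsilon}$, and deleting a factor $RA$ does not affect the suffix condition.

Put $X=\{x_{i,n}\mid n\geq1\}$ and $Y=\{x_{i+1,n}-1\mid n\geq1\}$. By \eqref{dico}, the letters $A$ of $w_i$ sit at the positions of $X\setminus Y$ and the letters $R$ at those of $Y\setminus X$. Counting the elements of $X\cap Y$ on both sides, the suffix condition becomes
\[
\#\{y\in Y\mid y\succeq z\}\leq\#\{x\in X\mid x\succeq z\}\qquad\text{for every position }z.
\]
The left side is at least $n$ exactly when $x_{i+1,n}-1\succeq z$, and the right side is at least $n$ exactly when $x_{i,n}\succeq z$. The lemma follows.
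\end{proof}

\begin{lemma}\label{Lem_chain}
Let $L=\{x_i\mid i\in\Z/e\Z\}$, where $x_i$ is a position of residue $i$. Then $L$ is a chain if and only if $x_{i+1}-1\preceq x_i$ for all $i\in\Z/e\Z$.
\end{lemma}

\begin{proof}
Let $k$ be the largest value in $L$, and write $x_{k-j}=(k_j,c_j)$ for $0\leq j<e$. By the choice of $k$, we have $k_0=k$ and $k_j\leq k-j$. The inequality with $i=k$ is automatic, and the others read
\[
(k_{j-1}-1,c_{j-1})\preceq(k_j,c_j)\qquad(1\leq j<e).
\]
They give $k_j\geq k_{j-1}-1$, and so force $k_j=k-j$ for all $j$. When $k_j=k-j$ for all $j$, they are equivalent to $c_0\geq\cdots\geq c_{e-1}$.
\end{proof}

Lemma \ref{Lem_ballot} groups the inequalities $x_{i+1,n}-1\preceq x_{i,n}$ according to $i$, and Lemma \ref{Lem_chain} groups them according to $n$. We have therefore proved the following.

\begin{Prop}\label{Prop_layers}
An $l$-partition is a highest weight vertex if and only if all the layers of its symbol are chains.
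\end{Prop}

\subsection{The characterization by totally periodic symbols}

\begin{Th}[Jacon--Lecouvey]\label{Th_main}
Let $\bs\in\Z^l$. An $l$-partition $\bla$ is a highest weight vertex in the $\Ue$-crystal of $\mathcal{F}_\bs$ if and only if $\B(\bla,\bs)$ is totally periodic.
\end{Th}

\begin{proof}
By Lemma \ref{Lem_period}, the peeling of $\B=\B(\bla,\bs)$ runs through $\B^{(0)},\B^{(1)},\ldots$, and $\B^{(p)}$ has a period exactly when $L_{p+1}$ is a chain.

Suppose that the peeling stops at $\B^{(p)}=\B(\bemp,\bs^\circ)$. Then $L_1,\ldots,L_p$ are chains. The other layers are those of $\B(\bemp,\bs^\circ)$, so they are chains by Proposition \ref{Prop_layers} applied to $\bemp$. By the same proposition, $\bla$ is a highest weight vertex.

Conversely, suppose that $\bla$ is a highest weight vertex. All the layers are chains, so every $\B^{(p)}$ has a period, and it suffices to find one which is terminal. Choose $m$ such that $\B$ contains all the positions of value $\leq m$. Let
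\[
L_{p+1}=\{(k-j,c_j)\mid 0\leq j<e\}
\]
be the layer containing $(m-e+1,0)$. Since it is a chain, we have $k\leq m$ and $c_{e-1}=0$. The symbol $\B^{(p)}$ consists of the entries of $\B$ which are $\preceq$ the element of $L_{p+1}$ of the same residue. As $k\leq m$, every position with this property is an entry of $\B$. So row $c$ of $\B^{(p)}$ consists of the integers $\leq k-e$, together with the $k-j$ such that $c_j\leq c$. Since $c_0\geq\cdots\geq c_{e-1}$, these are all the integers up to
\[
t_c=k-e+\#\{j\mid c_j\leq c\}.
\]
Thus $\B^{(p)}=\B(\bemp,\bt)$. Finally, $c_{e-1}=0$ gives $k-e+1\leq t_0\leq\cdots\leq t_{l-1}\leq k$, so that $\bt\in\T$.
\end{proof}

\begin{Rem}
\
\begin{enumerate}
\item The peeling of any symbol stops, since either some layer is not a chain or the last paragraph of the proof applies. Moreover, $\B(\bemp,\bs)$ is totally periodic for every $\bs$. So the termination statements \cite[Lemmas 5.3 and 2.5]{JL} come out as consequences.
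\item Total periodicity is sometimes defined by asking that periods can be deleted indefinitely \cite{G1,G2}, or that deleting periods leads to some $\B(\bemp,\bt)$, with no condition on $\bt$ \cite{GN}. By Lemma \ref{Lem_period} and Proposition \ref{Prop_layers}, each of these conditions also says that all the layers are chains.
\end{enumerate}
\end{Rem}

\begin{Exa}
Take $e=3$, $\bs=(2,4)$ and $\bla=(1.1.1,\,1.1.1)$, so that
\[
\B(\bla,\bs)=\left(\begin{array}{rrrrrrrr}
\ldots&-2&-1&0&1&3&4&5\\
\ldots&-2&-1&1&2&3&&
\end{array}\right).
\]
We sort each residue class along a line of the following table. The layers are its columns.
\[
\begin{array}{c|ccccc}
&L_1&L_2&L_3&L_4&\cdots\\\hline
i=2&(5,1)&(2,0)&(-1,0)&(-1,1)&\cdots\\
i=1&(4,1)&(1,0)&(1,1)&(-2,0)&\cdots\\
i=0&(3,0)&(3,1)&(0,1)&(-3,0)&\cdots
\end{array}
\]
The layers $L_1$ and $L_2$ are chains and $\B^{(2)}=\B(\bemp,(-1,1))$ is terminal. So $\bla$ is a highest weight vertex, with $\bs^\circ=(-1,1)$. For $(1.1,\,1.1.1)$, the entry $(1,0)$ is replaced by $(0,0)$. The second layer becomes $\{(3,1),(2,0),(1,1)\}$, which is not a chain. The inequality that fails is $x_{2,2}-1\preceq x_{1,2}$, and indeed $w_1=AR$ in this case.
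\end{Exa}

\section{Decomposition of the Fock space}

\subsection{The highest weights}

Let $\Lambda_i$, $i\in\Z/e\Z$, be the fundamental weights. For $\bt\in\Z^l$, let $V(\bt)$ be the irreducible module of highest weight $\Lambda_\bt=\Lambda_{t_0}+\cdots+\Lambda_{t_{l-1}}$. We use two standard facts from crystal basis theory \cite{K}. A vertex has weight $\sum_i(\varphi_i-\varepsilon_i)\Lambda_i$, and $\mathcal{F}_\bs$ is a direct sum of irreducible highest weight modules, one for each highest weight vertex and with the weight of that vertex. The decomposition obtained in \cite{JL} follows.

\begin{Cor}
A totally periodic symbol has weight $\Lambda_{\bs^\circ}$. Consequently, as a $\Ue$-module,
\[
\mathcal{F}_\bs\simeq\bigoplus_{\bla}V(\bs^\circ(\bla)),
\]
where $\bla$ runs over the $l$-partitions such that $\B(\bla,\bs)$ is totally periodic.
\end{Cor}

\begin{proof}
With the notation of the proof of Lemma \ref{Lem_ballot}, we have $\varphi_i-\varepsilon_i=\#(X\setminus Y)-\#(Y\setminus X)$. Deleting a layer removes one element from $X$ and one from $Y$, which leaves this difference unchanged. So it may be computed on $\B(\bemp,\bs^\circ)$, where it is the number of $c$ such that $s^\circ_c\equiv i \pmod e$. Now apply Theorem \ref{Th_main}.
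\end{proof}

\subsection{The case $e=\infty$}

In \cite[Remark 5.10]{JL}, the highest weight vertices of the $\mathcal{U}_q(\mathfrak{sl}_\infty)$-crystal are obtained by letting $e$ tend to infinity. The layers give them directly. The residue of a position is now its value, and a chain is an infinite set $\{(k-j,c_j)\mid j\geq0\}$ with $c_0\geq c_1\geq\cdots$. Periods are defined from these chains as in Definition \ref{Def_period}(1).

The entry $x_{i,n}$, when it exists, is the $n$-th lowest occurrence of $i$, so there are exactly $l$ layers. The proof of Lemma \ref{Lem_ballot} shows that $\varepsilon_i=0$ if and only if, whenever $x_{i+1,n}$ exists, $x_{i,n}$ exists and lies in the same row or a lower one. Taken over all $i\in\Z$, this says that each layer is a chain. By definition, the period, when it exists, consists of the lowest occurrence of each value, so Lemma \ref{Lem_period} remains true. Therefore $\bla$ is a highest weight vertex if and only if its symbol is exhausted by $l$ successive deletions of periods.

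\end{document}
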